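# A short proof of the satisfiability thresholds for equations modulo 3 and uniquely extendible constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goerdt and Falke proved that two random constraint satisfaction problems become unsatisfiable exactly where the 2-core reaches density 1. The first is $k$-ary equations modulo 3, for $k>15$. The second is $k$-ary uniquely extendible constraints on four values, for $k>8$. We give one short, elementary proof of both results. It rests on a single one-variable inequality, proved by differentiating once. The proof works for every $k\ge3$, and also for uniquely extendible constraints on five values.

## 1. Results and background

Fix $k\ge3$ and the domain $\mathbb Z_q$. A relation $R\subseteq\mathbb Z_q^k$ is *uniquely extendible* if any values in any $k-1$ positions extend in exactly one way to a member of $R$. Let $\Gamma$ be one of the following families.

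* **(L)** $q=3$, and $\Gamma$ consists of the three equations $x_1+\dots+x_k=b$ with $b\in\mathbb Z_3$.
* **(U)** $q\in\{3,4,5\}$, and $\Gamma$ consists of all uniquely extendible relations.

The random formula $F_{n,m}$ has $n$ variables and $m$ constraints, each with $k$ slots. Every slot receives a uniform variable and every constraint receives a uniform relation from $\Gamma$, all independently. The map from slots to variables is the *skeleton*.

Repeatedly delete a variable that occupies at most one remaining slot, together with its constraint if it has one. What is left is the *core*: the largest subformula in which every variable occupies at least two slots. Let $N$ and $M$ be its numbers of variables and constraints. Logarithms are natural, and "whp" means with probability tending to 1 as $n\to\infty$.

**Theorem 1.** *Let $k\ge3$. There is a constant $C=C(k)$ such that, in cases (L) and (U) and for any $m=m(n)$, whp both of the following hold.*

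1. *If the core is empty or $M\le N-C\log n$, then $F_{n,m}$ is satisfiable.*
2. *If $M\ge N+C\log n$, then $F_{n,m}$ is unsatisfiable.*

The point where the core density $M/N$ crosses 1 is classical [4, 12]; see also [1, §1]. Put
$$c_k=\frac{\lambda_k}{k(1-e^{-\lambda_k})^{k-1}},\qquad\text{where }\lambda_k>0\text{ solves }\frac{\lambda(e^\lambda-1)}{e^\lambda-1-\lambda}=k .$$
For $m\sim cn$ with $c$ near $c_k$, the ratios $N/n$ and $M/N$ converge in probability to positive limits. The limit of $M/N$ is continuous and strictly increasing in $c$, and equals 1 at $c_k$. This crossing point is how the threshold is defined in [9]. The proof of Theorem 1 does not use these facts.

Goerdt and Falke use the formula $F(n,p)$, which contains each of the $|\Gamma|n^k$ possible constraints independently with probability $p$.

**Corollary 2.** *Let $k\ge3$, $\varepsilon>0$ and $T=c_k/|\Gamma|$. In cases (L) and (U), $F(n,p)$ is whp satisfiable if $p\le(T-\varepsilon)/n^{k-1}$, and whp unsatisfiable if $p\ge(T+\varepsilon)/n^{k-1}$.*

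*Proof.* By monotonicity we may take $p=(T\pm\varepsilon)/n^{k-1}$ with $\varepsilon$ small. The number $m$ of constraints is whp $(c_k\pm\varepsilon|\Gamma|+o(1))n$. Given $m$, the formula is $F_{n,m}$ conditioned on having distinct constraints, an event of probability $1-o(1)$. Apply Theorem 1. ∎

The same holds if the variables within each constraint must be distinct. For $m=O(n)$, this conditions on an event whose probability is bounded away from 0.

### Previous results

For equations modulo 2, the threshold is due to Dubois and Mandler [7] for $k=3$, and to Dietzfelbinger et al. [6] and Pittel and Sorkin [13] for larger $k$.

Connamacher and Molloy [3] proved case (U) for $(k,q)=(3,4)$ and conjectured the same threshold for all $k\ge3$ and $q\ge2$. Goerdt and Falke [9] proved (L) for $k>15$, and (U) for $q=4$ and $k>8$. They use a separate multivariate optimisation for each problem, split into many regions, followed by Laplace's method and the Friedgut–Bourgain theorem.

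Ayre, Coja-Oghlan, Gao and Müller [1] settled linear equations over every finite field for all $k\ge3$, which includes (L). The simplest previous proof of (L) that I know is by Coja-Oghlan, Kang, Krieg and Rolvien [2], and it also covers every finite field. It combines a pinning lemma, an analysis of Warning Propagation, a count of approximate fixed points and their extensions, and a truncated second moment.

The proofs in [1, 2] use linear algebra and do not cover (U) for $q\ge4$. Gao and Morrison [8] treat families of uniquely extendible constraints that reduce to equations over a single abelian group, and leave the general conjecture open.

### What is new

The main contribution is the proof. The inequality in Lemma 3 and the explicit change of measure (7) replace all the optimisation in [9], for both problems at once. No Laplace method, local limit theorem, sharp threshold theorem, pinning, message passing or numerical verification is needed. I also know of no earlier proof of (U) for $q=4$ with $4\le k\le8$, or for $q=5$.

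Several ingredients have precedents.

* Taking moments on the core is due to [7].
* Counting row dependencies goes back to Kolchin [11], and was done on the core in [13].
* Generating function bounds with free parameters appear in [6, 9, 13].
* The probabilities $\pi_j$ below come from [3, 9]. We rederive them.
* Lemma 3 is modelled on the Hausdorff–Young inequality. For constant degrees, a related entropy inequality appears in Huang's work on random regular graphs [10].

### Plan

We write the normalised variance of the number of solutions as a sum of nonnegative weights $W_y$ over nonzero $y\in\mathbb Z_q^M$. Put
$$h(\tau)=-(1-\tau)\log(1-\tau)-\tau\log\frac{\tau}{q-1}.$$
At most $e^{Mh(\tau)}$ vectors $y$ have exactly $\tau M$ nonzero entries. We show that each has expected weight at most $e^{-Nh(\tau)}$, up to a polynomial factor. The same function $h$ appears in both bounds, so it only remains to compare $M$ with $N$.

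## 2. The second moment

Every solution of the core extends to the whole formula: undo the deletions in reverse order and use unique extendibility. Let $X$ be the number of solutions of the core, and let $\mathcal S$ be the skeleton.

Each relation in $\Gamma$ has $q^{k-1}$ members, and $\Gamma$ is invariant under translations. So a given tuple lies in a uniform $R\in\Gamma$ with probability $1/q$, and
$$\mathbb E[X\mid\mathcal S]=q^{N-M}.$$
Markov's inequality gives part 2 of Theorem 1.

Put $\beta=-1/(q-1)$. For $a,u\in\mathbb Z_q$ define
$$K(a,u)=e^{2\pi i au/3}\ \text{ in case (L)},\qquad 
K(a,u)=\begin{cases}1&a=0\text{ or }u=0,\\ \beta&\text{otherwise}\end{cases}\ \text{ in case (U)}.$$
In both cases $K(a,u)=1$ if $a=0$ or $u=0$, and $\operatorname{Re}K(a,u)=\beta$ otherwise. We claim that for all $x,x'\in\mathbb Z_q^k$,
$$q^2\,\mathbb P(x,x'\in R)=\sum_{a\in\mathbb Z_q}\prod_{i=1}^kK(a,x_i-x_i').\tag{1}$$

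In case (L), both sides equal 3 if $\sum_i(x_i-x_i')=0$, and both vanish otherwise.

In case (U), $\Gamma$ is invariant under permuting the positions and under permuting the values in any one position. Hence $\mathbb P(x'\in R\mid x\in R)$ depends only on the number $j$ of positions where $x$ and $x'$ differ. Call it $\pi_j$. If we vary $x'$ in a position where it agrees with $x$, exactly one of the $q$ resulting tuples lies in $R$. Thus $\pi_j+(q-1)\pi_{j+1}=1$ for $j<k$. Since $\pi_0=1$, we get $q\pi_j=1+(q-1)\beta^j$, which is (1).

For a list of *labels* $a_1,\dots,a_d\in\mathbb Z_q$, set
$$\phi(a_1,\dots,a_d)=\frac1q\sum_{u\in\mathbb Z_q}\prod_{i=1}^dK(a_i,u).$$
In case (L) this is the indicator that the labels sum to zero. In case (U) it is $(1+(q-1)\beta^j)/q$, where $j$ is the number of nonzero labels. In both cases $\phi\ge0$, and $\phi=0$ when exactly one label is nonzero.

Given $y\in\mathbb Z_q^M$, put the label $y_j$ on all $k$ slots of the $j$th core constraint. Define
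$$W_y=\prod_{\text{core variables }v}\phi(\text{labels on the slots occupied by }v).$$
In case (L), $W_y$ is simply the indicator that $y$ is a linear dependency among the left-hand sides.

Multiply (1) over the core constraints, expand the product, and sum over all pairs of assignments $\sigma,\sigma'\in\mathbb Z_q^N$. For each $y$, the sum over $\sigma-\sigma'$ factorises over the variables. This gives
$$\mathbb E[X^2\mid\mathcal S]=q^{2N-2M}\sum_yW_y.$$
Since $W_0=1$, Chebyshev's inequality yields
$$\mathbb P(X=0\mid\mathcal S)\le\sum_{y\ne0}W_y.\tag{2}$$

## 3. One inequality

For real $\kappa>2$, let $D$ be a Poisson$(\lambda)$ variable conditioned to be at least 2, with $\lambda$ chosen so that $\mathbb ED=\kappa$. Its generating function is
$$\psi(z)=\mathbb Ez^D=\frac{e^{\lambda z}-1-\lambda z}{e^\lambda-1-\lambda}.$$
For $\kappa=2$, take $D=2$ and $\psi(z)=z^2$. Put $r=\kappa-1$ and $\alpha=\kappa/r=1+1/r$.

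**Lemma 3.** *Let $2\le q\le5$, $\kappa\ge2$ and $\beta\le z\le1$. Write $A=1+(q-1)z$ and $B=1-z$. Then*
$$1+(q-1)\psi(z)\le\left(\frac{A^\alpha+(q-1)B^\alpha}{q}\right)^{r}.$$

*Proof.* **Step 1: a rational bound on $\psi$.** Put $Q=1+(r-1)B$. We show that
$$\psi(z)\le z^2/Q.\tag{3}$$
This is an equality for $\kappa=2$, so let $\kappa>2$. By Taylor's formula, $\psi(z)=z^2\,\mathbb Ee^{-BV}$, where $V$ has density $f(v)$ proportional to $(\lambda-v)e^v$ on $[0,\lambda)$. Differentiating at $z=1$ gives $\mathbb EV=\kappa-2=r-1$.

The function
$$g(v)=\frac{\mathbb P(V>v)}{f(v)}=\int_0^{\lambda-v}\Big(1-\frac t{\lambda-v}\Big)e^t\,dt$$
is decreasing, and $\mathbb Eg(V)=\mathbb EV$. Two nonincreasing functions of $V$ have nonnegative covariance, so
$$1-\mathbb Ee^{-BV}=B\int_0^\lambda\mathbb P(V>v)e^{-Bv}\,dv=B\,\mathbb E\big[g(V)e^{-BV}\big]\ge(r-1)B\,\mathbb Ee^{-BV}.$$
This proves (3).

**Step 2: one derivative.** Put $L=1+(q-1)z^2/Q$. By (3) and continuity, it suffices to show that
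$$G(z)=B^{-\alpha}\left(\frac{A^\alpha+(q-1)B^\alpha}q-L^{1/r}\right)$$
is nonnegative for $\beta<z<1$. Since $G(0)=0$, it is enough to show $zG'(z)\ge0$.

We have $(A/B)'=q/B^2$ and $L'=(q-1)z(Q+r)/Q^2$. Let
$$x=\frac AL-1=\frac{(q-1)rzB}{QL},$$
so $x>-1$ and $x$ has the sign of $z$. Then
$$\frac{B^{\alpha+1}}{\alpha L^{1/r}}\,G'(z)=(1+x)^{1/r}-1-\frac{BL'}{\kappa L}=\frac xr\left(\int_0^1(1+tx)^{-\theta}\,dt-\frac{Q+r}{\kappa Q}\right),$$
where $\theta=1-1/r\in[0,1)$. We need the last bracket to be nonnegative.

By the inequalities of Jensen and Bernoulli, the integral is at least $(1+x/2)^{-\theta}\ge(1+\theta x/2)^{-1}$. Moreover,
$$1+\frac{\theta x}2=1+(r-1)B\cdot\frac{(q-1)z}{2QL},\qquad \frac{\kappa Q}{Q+r}=1+(r-1)B\cdot\frac r{Q+r}.$$
It therefore remains to check that
$$\frac{(q-1)z}{2QL}\le\frac r{Q+r}.$$
This is trivial for $z\le0$. For $z>0$ we have $1\le Q\le r$, so the right side is at least $1/2$. The left side is at most $1/2$, because
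$$QL\ge1+(q-1)z^2\ge(q-1)z.$$
The last inequality holds since $z(1-z)\le1/4$ and $q\le5$. ∎

We use the lemma in the following form. Let $\nu$ be a probability distribution on $\mathbb Z_q$, and let $\Phi(\nu)$ be the expectation of $\phi$ on a list of $D$ independent labels with law $\nu$. Then
$$\Phi(\nu)\le\left(\nu_0^\alpha+(q-1)\Big(\frac{1-\nu_0}{q-1}\Big)^\alpha\right)^r.\tag{4}$$

To see this, note that
$$\Phi(\nu)=\frac1q\sum_u\psi\Big(\sum_a\nu_aK(a,u)\Big).$$
For $u=0$ the argument of $\psi$ is 1. For $u\ne0$ its real part is $z=\nu_0+\beta(1-\nu_0)$. The formula for $\psi$ shows that $\operatorname{Re}\psi(\zeta)\le\psi(\operatorname{Re}\zeta)$ for every complex $\zeta$. Hence $\Phi(\nu)\le(1+(q-1)\psi(z))/q$. Now apply Lemma 3, in which $A/q=\nu_0$ and $B/q=(1-\nu_0)/(q-1)$.

## 4. The expected weight of one vector

Condition on $N$ and $M$, with $M\ge1$. The skeleton of the core is then uniform among all maps from $kM$ slots to $N$ variables that use every variable at least twice. Indeed, if one such map is replaced by another, the same deletions remain legal and no further deletion is possible.

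**Lemma 4.** *If $y\in\mathbb Z_q^M$ has exactly $\tau M>0$ nonzero entries, then*
$$\mathbb E[W_y\mid N,M]\le e\,(kM+1)^{q+1}e^{-Nh(\tau)}.$$

*Proof.* Use Section 3 with $\kappa=kM/N\ge2$. Let $\mu$ be the empirical distribution of the entries of $y$. Let $\nu$ be a distribution with the same support, to be chosen below.

Let each of the $N$ variables independently draw a copy $D_v$ of $D$, and then a list of $D_v$ independent labels with law $\nu$. Let $\mathcal E$ be the event that $Z=\sum_vD_v$ equals $kM$ and that the labels together have empirical distribution $\mu$.

Given $\mathcal E$, a degree sequence $(d_v)$ has probability proportional to $\prod_v1/d_v!$, and all arrangements of the labels are equally likely. The core has the same description: there are $(kM)!/\prod_vd_v!$ skeletons with degrees $(d_v)$, and a uniform one is obtained by dealing out the slots in random order. Since $\phi\ge0$, it follows that
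$$\mathbb E[W_y\mid N,M]\le\Phi(\nu)^N/\mathbb P(\mathcal E).\tag{5}$$

We next bound $\mathbb P(\mathcal E)$. The law of $Z$ is log-concave, being a convolution of log-concave laws, and its mean is the integer $kM$. By Jensen's inequality, $-\log\mathbb P(Z=kM)$ is at most the entropy of $Z$. This is at most the entropy of the geometric law on $\{0,1,\dots\}$ with the same mean, which is at most $1+\log(kM+1)$.

Also, by the standard bound for types [5, Theorem 11.1.4], $kM$ independent samples from $\nu$ have empirical distribution $\mu$ with probability at least $(kM+1)^{-q}e^{-kM\,\mathrm{KL}}$, where $\mathrm{KL}=\sum_a\mu_a\log(\mu_a/\nu_a)$. Therefore
$$1/\mathbb P(\mathcal E)\le e\,(kM+1)^{q+1}e^{N\kappa\,\mathrm{KL}}.\tag{6}$$

Now choose
$$\nu_0=\frac{(1-\tau)^{1/\alpha}}{S},\qquad \nu_a=\frac{\mu_a}{S}\Big(\frac\tau{q-1}\Big)^{-1/\kappa}\quad(a\ne0),\tag{7}$$
where $S$ is the normalising constant. Since $1/\alpha=1-1/\kappa$, we have
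$$\frac{1-\nu_0}{q-1}=\frac1S\Big(\frac\tau{q-1}\Big)^{1/\alpha}.$$
So (4) gives $\Phi(\nu)\le S^{-\alpha r}=S^{-\kappa}$. Directly from (7), $\kappa\,\mathrm{KL}=\kappa\log S-h(\tau)$. On substituting into (5) and (6), the powers of $S$ cancel and the lemma follows. ∎

## 5. Proof of Theorem 1

Only part 1 remains, and an empty core is satisfiable. Each deletion removes one variable and at most one constraint, so $M\le N$ implies $m\le n$. We may therefore assume $m\le n$.

Put $C_0=e(ek/2)^{k/2}$ and $\delta=(2C_0)^{-2}$. Split the sum in (2) according to the number $w$ of nonzero entries of $y$.

**Small supports: $1\le w\le\delta n$.** If $W_y>0$, no variable occupies exactly one slot of the $w$ constraints with nonzero labels. Those constraints therefore involve at most $\ell=\lfloor kw/2\rfloor$ variables. The probability that $F_{n,m}$ has $w$ such constraints is at most
$$\binom nw\binom n\ell\Big(\frac\ell n\Big)^{kw}\le\Big(\frac{en}w\Big)^w\Big(\frac{ekw}{2n}\Big)^{kw/2}\le\Big(C_0\sqrt{w/n}\Big)^w,$$
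where we used $k\ge3$. This bound is at most $2^{-w}$, and it tends to 0 for each fixed $w$. Its sum over $1\le w\le\delta n$ is thus $o(1)$. So whp the skeleton is such that all these $W_y$ vanish.

**Large supports: $w>\delta n$.** Condition on any $N$ and $M$ with $M\le N-C\log n$. Here $\tau=w/M>\delta$, so
$$h(\tau)\ge\tau\log(q-1)\ge\delta\log2.$$
There are $\binom Mw(q-1)^w\le e^{Mh(\tau)}$ vectors with $w$ nonzero entries. By Lemma 4, the expected sum of $W_y$ over all large supports is at most
$$e\,(kM+1)^{q+1}\sum_{\delta n<w\le M}e^{-(N-M)h(w/M)}=O\big(n^7\,2^{-\delta(N-M)}\big).$$
For $C=8/(\delta\log2)$ this is $O(1/n)$, uniformly in $N$ and $M$.

By (2), the probability that $M\le N-C\log n$ and $X=0$ is $o(1)$. This proves Theorem 1. ∎

**Remark ($k$-XORSAT).** A small addition recovers the known threshold for $q=2$. We used $q\ge3$ only to keep $h(\tau)$ away from 0 near $\tau=1$. For $q=2$ and $m/n$ just below $c_k$, whp $N=\Theta(n)$ and $\kappa\ge5/2$. For $\tau\ge1/2$, take $\nu=\mu$ in (5) and (6). Then $\mathrm{KL}=0$, and (3) gives $\Phi(\mu)\le\frac12(1+1/r)\le5/6$. If $\eta>0$ is small, at most $1.1^N$ vectors have $\tau\ge1-\eta$, so their total expected weight is $o(1)$. All other vectors are handled as above.
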